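\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue,hypertexnames=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{assu}{Assumption}
\newenvironment{thmbis}[1]
 {\renewcommand{\thethm}{\ref{#1}$'$}\addtocounter{thm}{-1}\begin{thm}}
 {\end{thm}}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\tp}{^{\mathrm T}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\dist}{\mathfrak{d}}

\title{Convergence of Deep BSDE Training for Strongly Coupled\\ FBSDEs and Fully Nonlinear PDEs}
\author{Claude}
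\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known error estimates for the deep BSDE method on coupled forward-backward stochastic differential equations (FBSDEs) apply only after training has produced a small loss. This article proves that training succeeds for a version of the method in which a second network output supplies $Y$ to the coefficients and the gradient is not propagated through them. For an FBSDE with bounded data and a classical decoupling field, projected stochastic gradient descent on randomly initialized ReLU networks converges to the solution, whatever the horizon and the strength of the coupling. The result covers smooth solutions of fully nonlinear parabolic equations without convexity. The cost is polynomial in the dimension, the reciprocal accuracy and the norm of an approximating network. For solutions of Barron type with dimension-free bounds, the number of gradient steps is independent of the dimension. An example shows that the unmodified objective can have a spurious local minimum on the same class of equations.
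\end{abstract}

\section{Introduction}

Coupled forward-backward stochastic differential equations (FBSDEs) are the probabilistic form of quasilinear parabolic partial differential equations (PDEs). They arise whenever the dynamics of a state depend on a value that is computed backward in time, as in stochastic control. Schemes on spatial grids converge for these equations under general conditions \cite{DM}, but their cost is exponential in the dimension.

The deep BSDE method \cite{EHJ,HJE} replaces the grid by neural networks, which are trained by stochastic gradient descent (SGD) to match the terminal condition. Han and Long \cite{HL} extended it to coupled FBSDEs. Under weak coupling or monotonicity conditions they proved that a small loss implies a small error, and that networks with a small loss exist. Their a posteriori estimate was extended to drifts depending on $Z$ in \cite{NHO}, and to strong coupling with a classical decoupling field by Bender and Flierl \cite{BF}.

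These results do not say whether training finds a network with a small loss. Han and Long expected the optimization problem to be benign, but failures have been observed under strong coupling \cite{AAO}. The review \cite{review} names a complete convergence analysis as a fundamental open problem, with the optimization error as a particular obstacle even in one dimension. The convergence theorems for training that we know of concern linear equations \cite{Gonon}, decoupled FBSDEs with sparse grids and an outer Picard iteration \cite{CCFZ}, and a class of semilinear elliptic equations trained by a continuous-time flow \cite{SSC}. In these settings the law of the training data is fixed. In a coupled FBSDE the network generates its own data, and when the diffusion coefficient depends on the solution, the path laws of two iterates can be mutually singular.

In this paper we give a complete convergence analysis for coupled FBSDEs. We keep the forward simulation and the terminal loss, let an additional network output supply $Y$ to the coefficients, and do not differentiate through the coefficients. Theorem~\ref{thm1} shows that the error of this scheme is controlled by the regret of ordinary least squares regression, for any architecture and any training rule. Theorem~\ref{thm2} deduces the convergence of SGD for ReLU networks of finite width, with approximation, discretization, sampling and optimization errors all accounted for. Theorem~\ref{thm3} turns this into complexity bounds. There is no restriction on the horizon or on the strength of the coupling. The diffusion coefficient may depend on the gradient of the solution, so fully nonlinear PDEs are included. To our knowledge these are the first convergence theorems for the training of a neural solver of strongly coupled FBSDEs.

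Several ingredients are known. Exponential weights in time make Picard iterations contract \cite{BD}; see \cite{BZ} for the coupled case. The exact decoupling field is evaluated along the numerical path in \cite{DM,BF}. A separate network for $Y$ in the forward equation appears in \cite{JPPZ}. The driver is frozen in \cite{CCFZ,DPI}, and the gradient through the forward path is cut in \cite{CLX}, where convergence is proved conditionally. The use of regret to handle data that depend on the learner comes from imitation learning \cite{RGB}. Our treatment of wide networks follows \cite{RR,Bach,CG}. The new step is the inequality of Theorem~\ref{thm1p}, which holds for all networks under the law that they themselves generate.

The results have limits. They concern a modified gradient, and Proposition~\ref{prop} shows that the original objective is not benign in this generality. We assume bounded data and a classical solution. Theorem~\ref{thm2} concerns wide networks whose hidden weights move little, although Theorem~\ref{thm1} has no such restriction.

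Section 2 describes the scheme and the main results, and section 3 contains the assumptions and preliminary estimates. The three theorems are proved in sections 4, 5 and 6. Section 7 treats fully nonlinear equations and the counterexample.

\section{A Numerical Scheme and Main Results}

Let $W$ be a $d$-dimensional Brownian motion with filtration $(\mathcal F_t)_{0\le t\le T}$. We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the norm of $L^2(\mathbb P)$. Consider
\begin{equation}\label{fbsde}
\left\{\begin{aligned}
X_t&=x_0+\int_0^t b(s,X_s,Y_s,V_s)\,\rmd s+\int_0^t\sigma(s,X_s,Y_s,V_s)\,\rmd W_s,\\
Y_t&=g(X_T)+\int_t^T f(s,X_s,Y_s,V_s)\,\rmd s-\int_t^T Z_s\,\rmd W_s,\\
Z_t&=V_t\,\sigma(t,X_t,Y_t,V_t),
\end{aligned}\right.
\end{equation}
with $X_t\in\bR^d$, $Y_t\in\bR^q$ and $V_t,Z_t\in\bR^{q\times d}$. If $\sigma$ does not depend on $V$, and $b,f$ depend on $V$ only through $Z$, this is the usual coupled FBSDE. The associated system of PDEs is
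\begin{equation}\label{pde}
\partial_tu+\tfrac12\sigma\sigma\tp:\nabla^2u+\nabla u\,b+f=0,\qquad u(T,\cdot)=g,
\end{equation}
where the coefficients are evaluated at $(t,x,u,\nabla u)$. We put $v=(u,\nabla u)$. By the solution of \eqref{fbsde} we mean the one with $(Y_t,V_t)=v(t,X_t)$.

Let $h=T/N$, $t_i=ih$ and $\Delta W_i=W_{t_{i+1}}-W_{t_i}$. A \emph{control} $\alpha=(y,\phi_0,\dots,\phi_{N-1})$ consists of $y\in\bR^q$ and bounded measurable functions $\phi_i=(U_i,V_i):\bR^d\to\bR^q\times\bR^{q\times d}$. It defines the Euler scheme
\begin{equation}\label{scheme}
\left\{\begin{aligned}
X^\alpha_0&=x_0,\qquad Y_0^\alpha=y,\qquad Z_i^\alpha=V_i(X_i^\alpha)\sigma_i,\\
X^\alpha_{i+1}&=X^\alpha_i+b_ih+\sigma_i\Delta W_i,\\
Y^\alpha_{i+1}&=Y^\alpha_i-f_ih+Z^\alpha_i\Delta W_i,
\end{aligned}\right.
\end{equation}
where $b_i,\sigma_i,f_i$ are the coefficients at $(t_i,X_i^\alpha,\phi_i(X_i^\alpha))$. As in \cite{HL}, the simulation error is
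\[
\cE(\alpha)=\sup_{t\le T}\big(E|X_t-\hat X_t|^2+E|Y_t-\hat Y_t|^2\big)+\int_0^TE|Z_t-\hat Z_t|^2\,\rmd t,
\]
where hats denote the right-continuous step interpolations of \eqref{scheme}.

The terminal mismatch and the corrected values are
\[
e=Y_N^\alpha-g(X_N^\alpha),\qquad \bar Y_i=Y^\alpha_i-e.
\]
One training iteration simulates a new path and takes a gradient step on
\begin{equation}\label{loss}
|Y_N^\alpha-g(X_N^\alpha)|^2+h\sum_{i=0}^{N-1}|U_i(X_i^\alpha)-\bar Y_i|^2,
\end{equation}
\emph{treating $X_i^\alpha,b_i,\sigma_i,f_i$ and $\bar Y_i$ as constants}. Thus $y$ and $V_i$ are trained on the terminal loss, and $U_i$ is fitted to the corrected value. Equivalently, each unknown takes a step on its own quadratic loss:
\begin{equation}\label{local}
\begin{aligned}
\ell_*(y')&=|e+y'-y|^2,\\
\ell_i(\phi')&=h|U'(X_i^\alpha)-\bar Y_i|^2+\big|e+(V'-V_i)(X_i^\alpha)\,\sigma_i\Delta W_i\big|^2,\qquad \phi'=(U',V').
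\end{aligned}
\end{equation}

Let $\alpha^0,\dots,\alpha^{n-1}$ be the successive controls. Each may depend on the initialization and on the earlier paths. Let $\ell^k_*,\ell_i^k$ be the losses of iteration $k$. We study
\[
\bar\cE_n=\frac1n\sum_{k=0}^{n-1}E\,\cE(\alpha^k),
\]
the expected error of an iterate chosen uniformly at random. The quality of a function $\phi$ as an approximation at time $t_i$ is measured by
\[
\dist_i(\phi)=\sup_\alpha E|\phi(X_i^\alpha)-v(t_i,X_i^\alpha)|^2 .
\]

The assumptions in section 3 involve a H\"older exponent $\beta$, a stability constant $K$ and a bound $M$ on the data. Throughout, $C$ depends only on $K$ and $T$, and $D$ denotes a constant of the form $CM^c$ with $c$ absolute. Both may change from line to line. \emph{Neither depends on $d$, $q$, $N$ or the control.} The precise forms of the following theorems are Theorems \ref{thm1p}, \ref{thm2p} and \ref{thm3p}.

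\begin{thm}\label{thm1}
For any training rule and any bounded functions $\phi_i'$, define the regrets
\[
\Reg_*=E\sum_{k<n}\big[\ell^k_*(y^k)-\ell^k_*(u(0,x_0))\big],\qquad
\Reg_i=E\sum_{k<n}\big[\ell_i^k(\phi_i^k)-\ell_i^k(\phi_i')\big].
\]
Under the assumptions of section 3, for $h\le1/(192K^2)$,
\[
\bar\cE_n\le D\Big[h^\beta+\max_i\dist_i(\phi_i')+\frac1n\Big(\Reg_*^++\sum_{i<N}\Reg_i^+\Big)\Big].
\]
\end{thm}

\begin{thm}\label{thm2}
Let the $\phi_i$ be randomly initialized two-layer ReLU networks of width $m$, with both layers trained by projected SGD. Under the same assumptions,
\[
\bar\cE_n\le D\Big[h^\beta+\cA(R)+R^2\sqrt{N/n}+R^2\sqrt{d/m}\Big],
\]
where $\cA(R)$ is the error of approximating $v$ by infinitely wide networks of norm $R$.
\end{thm}

\begin{thm}\label{thm3}
The algorithm of Theorem \ref{thm2} reaches any accuracy $\varepsilon$. In fixed dimension its cost is polynomial in $1/\varepsilon$. If $v$ is of Barron type, and its norm, $K$ and $M$ are bounded independently of the dimension, then so is the number of steps. For a class of entire solutions the cost is polynomial in $d$, $q$, $M$ and $1/\varepsilon$.
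\end{thm}

Theorem \ref{thm1} reduces the solution of a coupled FBSDE to online regression. The labels in \eqref{local} are biased, and their law changes at every iteration. Regret bounds tolerate both, since they hold for arbitrary sequences of data. What has to be shown is that doing as well as the true solution on these biased problems forces the networks to be close to it.

\section{Preliminaries}

The coefficients are measurable. We write $b^*(t,x)$ and $\sigma^*(t,x)$ for the values of $b$ and $\sigma$ at $(t,x,v(t,x))$.

\begin{assu}\label{a1}
There are $M\ge1$ and $\beta\in(0,1]$ such that:
\begin{enumerate}[(i)]
\item $b$, $\sigma$ and $f$ are bounded by $M$;
\item \eqref{pde} has a classical solution, and $v$, $\partial_tu$, $\nabla^2u$ are bounded by $M$;
\item $\partial_tu$ and $\nabla^2u$ are $\beta$-H\"older in $x$ and $\frac\beta2$-H\"older in $t$, and $\nabla u$, $b^*$, $\sigma^*$ are $\frac12$-H\"older in $t$, all with constant $M$.
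\end{enumerate}
\end{assu}

With the derivatives of $u$ taken at $(t,x)$ and the coefficients at $(t,x,y,p)$, define
\[
H(t,x,y,p)=\partial_tu+\tfrac12\sigma\sigma\tp:\nabla^2u+\nabla u\,b+f .
\]
By \eqref{pde}, $H$ vanishes at $(y,p)=v(t,x)$.

\begin{assu}\label{a2}
There is $K\ge1$ such that $b^*$ and $\sigma^*$ are $K$-Lipschitz in $x$, and at every $(t,x,y,p)$
\[
|H|\le K\big(|y-u|+|(p-\nabla u)\sigma|\big),\qquad
|b-b^*|+|\sigma-\sigma^*|\le M\big(|y-u|+|(p-\nabla u)\sigma|\big).
\]
\end{assu}

\begin{rem}
Assumption \ref{a2} is a Lipschitz condition and involves no smallness. Let $b(t,x,y,z)$, $\sigma(t,x,y)$ and $f(t,x,y,z)$ be Lipschitz in $(x,y,z)$, $\frac12$-H\"older in $t$, and bounded for bounded $(y,z)$. Suppose that $u$ has the regularity in Assumption \ref{a1}. Truncating $y$ and $z$ outside the range of the solution makes the coefficients bounded and leaves the solution unchanged. With $z=p\sigma$ we have
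\[
|z-\nabla u\,\sigma^*|\le|(p-\nabla u)\sigma|+|\nabla u|\,|\sigma-\sigma^*|,
\]
so both assumptions hold, even if $\sigma$ is degenerate. For nondegenerate $\sigma$ and smooth bounded data, classical parabolic theory provides such a $u$ on every horizon; see \cite{MPY} and \cite[Theorem 3]{HL}. Apart from the boundedness of $f$ and $g$, this includes the setting of \cite{BF}.
\end{rem}

From now on both assumptions are in force and $h\le1$. We drop the superscript $\alpha$: subscripts $i,j,N$ refer to the scheme and the subscript $t$ to the solution. Let $E_i=E[\,\cdot\,|\mathcal F_{t_i}]$, $u_i=u(t_i,X_i)$ and $\nabla u_i=\nabla u(t_i,X_i)$. The errors of the control along its own path are
\[
\delta_*=y-u(0,x_0),\qquad
\delta_i=(\delta U_i,\delta Z_i)=\big(U_i(X_i)-u_i,\ (V_i(X_i)-\nabla u_i)\sigma_i\big).
\]

\begin{lem}\label{l1}
Let $H_i=H(t_i,X_i,\phi_i(X_i))$. There are $\mathcal F_{t_{i+1}}$-measurable $r_i$ and $\mu_i$ with
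\begin{equation}\label{ito}
u_{i+1}-u_i=h(H_i-f_i)+\nabla u_i\,\sigma_i\Delta W_i+r_i+\mu_i,
\end{equation}
and $\|H_i\|^2\le2K^2\|\delta_i\|^2$, $\|r_i\|\le Dh^{1+\beta/2}$, $E_i\mu_i=0$, $\|\mu_i\|\le Dh$.
\end{lem}

\begin{proof}
On $[t_i,t_{i+1}]$ let $\tilde X_t=X_i+b_i(t-t_i)+\sigma_i(W_t-W_{t_i})$, so that $\|\tilde X_t-X_i\|\le2M\sqrt h$. Put $\mathcal L_iu=\partial_tu+\frac12\sigma_i\sigma_i\tp:\nabla^2u+\nabla u\,b_i$. Then $\mathcal L_iu(t_i,X_i)=H_i-f_i$, and It\^o's formula gives \eqref{ito} with
\[
r_i=\int_{t_i}^{t_{i+1}}\!\big[\mathcal L_iu(t,\tilde X_t)-\mathcal L_iu(t_i,X_i)\big]\rmd t,\qquad
\mu_i=\int_{t_i}^{t_{i+1}}\!\big[\nabla u(t,\tilde X_t)-\nabla u_i\big]\sigma_i\,\rmd W_t .
\]
Assumption \ref{a1} bounds these two terms, and Assumption \ref{a2} bounds $H_i$.
\end{proof}

No regularity of the control was used, because only the exact solution is differentiated.

\begin{lem}\label{l2}
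$\cE(\alpha)\le D\big(|\delta_*|^2+h\sum_{i<N}\|\delta_i\|^2+h^\beta\big)$.
\end{lem}

\begin{proof}
Call the bracket $\Xi$. For $t\in[t_i,t_{i+1})$,
\[
\|b_i-b^*(t,X_t)\|+\|\sigma_i-\sigma^*(t,X_t)\|\le D\|\delta_i\|+D\sqrt h+2K\|\tilde X_t-X_t\|.
\]
It\^o's isometry and Gr\"onwall's inequality give $\sup_t\|\tilde X_t-X_t\|^2\le D\Xi$. Subtracting \eqref{ito} from \eqref{scheme} gives
\begin{equation}\label{forward}
Y_i-u_i=\delta_*-\sum_{j<i}\big(hH_j+r_j+\mu_j-\delta Z_j\Delta W_j\big).
\end{equation}
The $\mu_j$ and the $\delta Z_j\Delta W_j$ are martingale differences, so $\|Y_i-u_i\|^2\le D\Xi$. Also
\[
Z_i-(\nabla u\,\sigma^*)(t_i,X_i)=\delta Z_i+\nabla u_i\big(\sigma_i-\sigma^*(t_i,X_i)\big)
\]
has norm at most $D\|\delta_i\|$. Finally, $u$ and $\nabla u\,\sigma^*$ are Lipschitz in $x$ and $\frac12$-H\"older in $t$ with constant $D$. Since $Y_t=u(t,X_t)$ and $Z_t=(\nabla u\,\sigma^*)(t,X_t)$, the claim follows.
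\end{proof}

\begin{lem}\label{l3}
For every control, $\mathbb P(|X_i-x_0|>\rho)\le Ce^{-\rho^2/(CM^2)}$. If $y$ and all $\phi_i$ are bounded by $B\ge1$, then $\|e\|_{L^4}+\max_i\|\bar Y_i\|_{L^4}\le DB$.
\end{lem}

\begin{proof}
The drift part of $\tilde X$ is at most $MT$, and its martingale part has quadratic variation at most $M^2T$. For $Y$ the corresponding bounds are $MT$ and $B^2M^2T$, and $|g|\le M$. Apply the exponential inequality and Burkholder's inequality for continuous martingales, whose constants do not depend on the dimension \cite{KS}.
\end{proof}

\section{Estimation of the Simulation Error by the Regret}

We prove Theorem \ref{thm1} in this section. Fix
\[
\gamma=192K^2,\qquad h\le\frac1\gamma,\qquad w_i=\Big(\frac{1+\gamma h}{1-h/2}\Big)^i\in[1,e^{(\gamma+1)T}].
\]
For a family $\zeta=(\zeta_*,\zeta_0,\dots,\zeta_{N-1})$, put $\|\zeta\|_w^2=|\zeta_*|^2+h\sum_{i<N}w_i\|\zeta_i\|^2$.

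The next lemma identifies the bias of the regression problems \eqref{local}. The bias at time $t_i$ comes only from errors at that time and later, so it is small in a norm that favors late times.

\begin{lem}\label{l4}
For every control there are $\mathcal F_{t_i}$-measurable $\pi_i=(P_i,Q_i)$ such that, with $\pi_*=P_0$,
\begin{equation}\label{bias}
Ee=\delta_*-\pi_*,\qquad E_i\bar Y_i=u_i+P_i,\qquad E_i[e\,\Delta W_i\tp]=h(\delta Z_i-Q_i),
\end{equation}
and
\begin{equation}\label{contract}
\|\pi\|_w^2\le\tfrac1{12}\|\delta\|_w^2+Dh^\beta .
\end{equation}
\end{lem}

\begin{proof}
Since $u_N=g(X_N)$, we have $e=Y_N-u_N$, and \eqref{forward} gives
\begin{equation}\label{backward}
\bar Y_i-u_i=\sum_{j=i}^{N-1}\big(hH_j+r_j+\mu_j-\delta Z_j\Delta W_j\big).
\end{equation}
Define $P_N=0$ and
\[
\xi_i=P_{i+1}+hH_i+r_i,\qquad P_i=E_i\xi_i,\qquad Q_i=h^{-1}E_i\big[(\xi_i+\mu_i)\Delta W_i\tp\big].
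\]
Conditioning \eqref{backward} on $\mathcal F_{t_{i+1}}$ yields
\[
E_{i+1}[\bar Y_i-u_i]=\xi_i+\mu_i-\delta Z_i\Delta W_i .
\]
This proves the second identity in \eqref{bias}. The other two follow from $e=(Y_i-u_i)-(\bar Y_i-u_i)$, in which the first bracket is $\mathcal F_{t_i}$-measurable.

The constant $1$ and the components of $\Delta W_i/\sqrt h$ are orthonormal given $\mathcal F_{t_i}$. Bessel's inequality, applied to $\xi_i$ and to $\mu_i$, gives
\[
\|P_i\|^2+\tfrac h2\|Q_i\|^2\le\|\xi_i\|^2+\|\mu_i\|^2 .
\]
By Young's inequality, $h\le1/\gamma$ and Lemma \ref{l1},
\begin{align*}
\|\xi_i\|^2+\|\mu_i\|^2&\le(1+\gamma h)\|P_{i+1}\|^2+(h+\gamma^{-1})\,h\,\|H_i+r_i/h\|^2+Dh^2\\
&\le(1+\gamma h)\|P_{i+1}\|^2+\frac{8K^2}{\gamma}h\|\delta_i\|^2+Dh^{1+\beta}.
\end{align*}
Multiply by $w_i$ and use $w_i(1+\gamma h)=(1-\frac h2)w_{i+1}$:
\[
(1-\tfrac h2)\big(w_i\|P_i\|^2-w_{i+1}\|P_{i+1}\|^2\big)+\tfrac h2w_i\|\pi_i\|^2\le\tfrac1{24}hw_i\|\delta_i\|^2+Dh^{1+\beta}.
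\]
Summing over $i$ and using $1-\frac h2\ge\frac12$ gives \eqref{contract}.
\end{proof}

\begin{thmbis}{thm1}\label{thm1p}
Suppose that Assumptions \ref{a1} and \ref{a2} hold and $h\le1/(192K^2)$. For every control $\alpha$ and all bounded measurable $\phi'_0,\dots,\phi'_{N-1}$,
\begin{equation}\label{key}
\begin{aligned}
D^{-1}\cE(\alpha)\le{}&E\big[\ell_*(y)-\ell_*(u(0,x_0))\big]+\sum_{i<N}w_i\,E\big[\ell_i(\phi_i)-\ell_i(\phi_i')\big]\\
&+Dh^\beta+Dh\sum_{i<N}E|\phi_i'(X_i^\alpha)-v(t_i,X_i^\alpha)|^2 .
\end{aligned}
\end{equation}
Consequently the estimate of Theorem \ref{thm1} holds.
\end{thmbis}

\begin{proof}
Let $\zeta_*=0$ and
\[
\zeta_i=(\zeta_i^U,\zeta_i^Z)=\big(U_i'(X_i)-u_i,\ (V_i'(X_i)-\nabla u_i)\sigma_i\big).
\]
The three identities in \eqref{bias} give, in turn,
\begin{align*}
E|e|^2-E|e-\delta_*|^2&=|\delta_*-\pi_*|^2-|\pi_*|^2,\\
E|U_i(X_i)-\bar Y_i|^2-E|U'_i(X_i)-\bar Y_i|^2&=\|\delta U_i-P_i\|^2-\|\zeta_i^U-P_i\|^2,\\
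E|e|^2-E\big|e-(\delta Z_i-\zeta^Z_i)\Delta W_i\big|^2&=h\big(\|\delta Z_i-Q_i\|^2-\|\zeta_i^Z-Q_i\|^2\big).
\end{align*}
Hence the first line on the right of \eqref{key} equals
\begin{align*}
\|\delta-\pi\|_w^2-\|\zeta-\pi\|_w^2&\ge\tfrac12\|\delta\|_w^2-3\|\pi\|_w^2-2\|\zeta\|_w^2\\
&\ge\tfrac14\|\delta\|_w^2-2\|\zeta\|_w^2-Dh^\beta,
\end{align*}
where the last step is \eqref{contract}. Since $|\sigma_i|\le M$ and $1\le w_i\le C$, Lemma \ref{l2} gives \eqref{key}.

To obtain Theorem \ref{thm1}, apply \eqref{key} to $\alpha^k$ conditionally on the past, take expectations and average over $k$. The weights do not depend on $k$, and $w_i\Reg_i\le C\,\Reg_i^+$.
\end{proof}

\begin{rem}
The weights occur only in the proof. Each time step has its own parameters and its own regret bound, and these bounds can be added with any positive weights.
\end{rem}

A first consequence concerns arbitrary architectures.

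\begin{cor}\label{cor1}
Let $\cN$ be a finite set of at least two measurable functions bounded by $R\ge M$, and let $h\le1/(192K^2)$. There is a training rule for which
\[
\bar\cE_n\le D\Big[h^\beta+\max_i\min_{\phi\in\cN}\dist_i(\phi)+R^2N\sqrt{\log|\cN|/n}\Big].
\]
\end{cor}

\begin{proof}
We use exponential weights \cite{CBL}. Let $p_i^k(\phi)$ be the probability on $\cN$ proportional to $\exp(-\lambda\sum_{l<k}\ell_i^l(\phi))$, and let $\phi_i^k$ be its mean. The losses are convex and nonnegative, and $e^{-s}\le1-s+s^2/2$ for $s\ge0$. Telescoping the logarithm of the normalizing constant gives, for each $\phi'\in\cN$,
\[
\sum_k\big[\ell_i^k(\phi_i^k)-\ell_i^k(\phi')\big]\le\frac{\log|\cN|}\lambda+\frac\lambda2\sum_k\sum_{\phi}p_i^k(\phi)\,\ell_i^k(\phi)^2 .
\]
Train $y$ by gradient steps of size $n^{-1/2}$, projected on the ball of radius $R$. By Lemma~\ref{l3}, the conditional mean of $\ell_i^k(\phi)^2$ is at most $DR^4$. With $\lambda=R^{-2}\sqrt{\log|\cN|/n}$ we get $\Reg_i\le DR^2\sqrt{n\log|\cN|}$. Inequality \eqref{ogd} below gives $\Reg_*\le DR^2\sqrt n$. Now apply Theorem \ref{thm1}.
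\end{proof}

For networks of any depth with clipped output, $\log|\cN|$ is at most the number of bits in their weights. So if networks of polynomial size approximate $v$, polynomially many paths suffice. The rule in Corollary \ref{cor1} is not computationally efficient. The next section treats one that is.

\section{An Upper Bound for the Error after Training}

We prove Theorem \ref{thm2} in this section. Given a radius $\rho>0$, normalize the input by
\[
z(x)=\frac{x-x_0}{\max(\rho,|x-x_0|)},\qquad \iota(x)=\big(z(x),\sqrt{1-|z(x)|^2}\big),\qquad \tilde x=(\iota(x),1)\in\bR^{d+2}.
\]
Then $|\iota(x)|=1$ and $|\tilde x|^2=2$. The networks are
\[
\phi(x;\theta)=\frac1{\sqrt m}\sum_{j=1}^ma_j\,(\omega_j\cdot\tilde x)_+,\qquad \theta=(a,\Omega),
\]
where $a_j\in\bR^q\times\bR^{q\times d}$ and $\Omega$ has rows $\omega_j\in\bR^{d+2}$. Let $J(x;\theta)$ be the Jacobian in $\theta$, with the derivative of $s_+$ taken to be $\mathbf 1_{s>0}$.

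Training starts from $y^0=0$ and $\theta_i^0=(0,\Omega^0)$ for all $i$, where the rows of $\Omega^0$ are independent with law $\nu=N(0,I_{d+2})$. Given $R$ and a step size $\eta$, iteration $k$ simulates one path with $\phi_i=\phi(\cdot;\theta_i^k)$ and sets
\begin{equation}\label{sgd}
y^{k+1}=\Pi(y^k-\eta G_*^k),\qquad \theta_i^{k+1}=\Pi(\theta_i^k-\eta G_i^k).
\end{equation}
Here $\Pi$ is the projection on the ball of radius $2R$ about the initial value, and the truncated gradients of \eqref{loss} are
\[
G_*^k=2e,\qquad G_i^k=2J(X_i;\theta_i^k)\tp\Big(h\big(U_i(X_i)-\bar Y_i\big),\ e\,(\sigma_i\Delta W_i)\tp\Big).
\]

The infinitely wide networks of norm at most $R$, and their approximation error, are
\[
\mathcal W_R=\Big\{x\mapsto\int A(\omega)(\omega\cdot\tilde x)_+\,\nu(\rmd\omega):\|A\|_{L^4(\nu)}\le R\Big\},\qquad
\cA(R)=\max_{i<N}\inf_{\phi\in\mathcal W_R}\dist_i(\phi).
\]
The following lemma is proved at the end of the section.

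\begin{lem}\label{l5}
Let $m\ge d$ and $\phi\in\mathcal W_R$. There is a function $\bar a$ of $\Omega^0$ with $|\bar a|\le2R$ and
\[
E\sup_x|\phi(x;\bar a,\Omega^0)-\phi(x)|^2\le CR^2\sqrt{d/m}.
\]
\end{lem}

\begin{thmbis}{thm2}\label{thm2p}
Suppose that Assumptions \ref{a1} and \ref{a2} hold. Let $h\le1/(192K^2)$, $\rho>0$, $R\ge M$, $m\ge dR^4$, $n\ge1$ and $\eta=\sqrt{N/n}$. Then the iterates \eqref{sgd} satisfy
\[
\bar\cE_n\le D\Big[h^\beta+\cA(R)+R^2\sqrt{N/n}+R^2\sqrt{d/m}\Big].
\]
The same bound holds for $E\big|n^{-1}\sum_{k<n}y^k-u(0,x_0)\big|^2$.
\end{thmbis}

\begin{proof}
Put $\Lambda=1+\|\Omega^0\|_{\mathrm{op}}/\sqrt m$. Since $m\ge d$, we have $E\Lambda^4\le C$ by the standard bound for Gaussian matrices \cite[Theorem 4.4.5]{Ver}. On the ball $|\theta-\theta^0|\le2R$, and because $m\ge R^2$,
\begin{equation}\label{netbounds}
|\phi(x;\theta)|\le CR\Lambda,\qquad\|J(x;\theta)\|_{\mathrm{op}}\le C\Lambda .
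\end{equation}

Choose any $\phi_i^\circ\in\mathcal W_R$. Let $\bar a_i$ be given by Lemma \ref{l5}, and put $\bar\theta_i=(\bar a_i,\Omega^0)$. At iteration $k$ we compare with the linearized network
\[
\phi_i'^{\,k}=\phi(\cdot;\theta_i^k)+J(\cdot;\theta_i^k)(\bar\theta_i-\theta_i^k),
\]
which is known before the $k$th path is drawn. Writing $\theta_i^k=(a,\Omega)$ and $\bar a_i=(\bar a_{ij})_j$, we have
\[
\phi_i'^{\,k}(x)=\frac1{\sqrt m}\sum_j\Big[\bar a_{ij}(\omega_j\cdot\tilde x)_++a_j\mathbf 1_{\omega_j\cdot\tilde x>0}\,(\omega_j^0-\omega_j)\cdot\tilde x\Big].
\]
By the Cauchy--Schwarz inequality,
\[
\sup_x|\phi_i'^{\,k}(x)-\phi(x;\bar\theta_i)|\le\sqrt{2/m}\,(|\bar a_i|+|a|)\,|\Omega-\Omega^0|\le\frac{8\sqrt2R^2}{\sqrt m}.
\]
This bound and that of Lemma \ref{l5} are uniform in $x$, so they apply along the simulated path. As $R^4/m\le R^2/\sqrt m$, we obtain
\begin{equation}\label{approx}
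E|\phi_i'^{\,k}(X_i^{\alpha^k})-v(t_i,X_i^{\alpha^k})|^2\le3\,\dist_i(\phi_i^\circ)+CR^2\sqrt{d/m}.
\end{equation}

The loss $\ell_i^k$ is a convex function of the value of its argument at $X_i$. Therefore
\[
\ell_i^k(\phi_i^k)-\ell_i^k(\phi_i'^{\,k})\le\langle G_i^k,\theta_i^k-\bar\theta_i\rangle .
\]
The projection is nonexpansive and fixes $\bar\theta_i$. Expanding $|\theta_i^k-\eta G_i^k-\bar\theta_i|^2$ and telescoping gives the usual bound \cite{Zink}
\begin{equation}\label{ogd}
\sum_{k<n}\langle G_i^k,\theta_i^k-\bar\theta_i\rangle\le\frac{2R^2}\eta+\frac\eta2\sum_{k<n}|G_i^k|^2 .
\end{equation}
The same holds for $y$ with comparison point $u(0,x_0)$, since $|u(0,x_0)|\le M\le R$.

Condition on the past and use Lemma \ref{l3}, \eqref{netbounds} and $\|\sigma_i\Delta W_i\|_{L^4}\le CM\sqrt h$. This gives
\[
E|G_i^k|^2\le DhR^2E\Lambda^4,\qquad E|G_*^k|^2\le DR^2E\Lambda^2 .
\]
Now apply \eqref{key} to $\alpha^k$ and $\phi_i'^{\,k}$, conditionally on the past, and average over $k$. By \eqref{approx} and \eqref{ogd},
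\[
\bar\cE_n\le D\Big[h^\beta+\max_i\dist_i(\phi_i^\circ)+R^2\sqrt{d/m}+\frac{NR^2}{\eta n}+\eta R^2\Big].
\]
Take the infimum over the $\phi_i^\circ$ and insert $\eta$. The last assertion follows from Jensen's inequality and $|y-u(0,x_0)|^2\le\cE(\alpha)$.
\end{proof}

\subsection{Proof of Lemma \ref{l5}}

Let $A$ represent $\phi$, and put $\hat a_j=A(\omega_j^0)/\sqrt m$. Then $\phi(x;\hat a,\Omega^0)$ is an average of $m$ independent terms with mean $\phi(x)$. Let $A^l$ be one scalar component and let $\epsilon_j$ be independent signs. Symmetrization and the contraction principle \cite[Theorem 4.12]{LT} give
\begin{align*}
E\sup_x|\phi^l(x;\hat a,\Omega^0)-\phi^l(x)|^2&\le16\,E\sup_x\Big|\frac1m\sum_j\epsilon_j|A^l(\omega_j^0)|\,\omega_j^0\cdot\tilde x\Big|^2\\
&\le\frac{32}m\int|A^l|^2|\omega|^2\,\rmd\nu .
\end{align*}
By the Cauchy--Schwarz inequality, the sum over $l$ is at most $CR^2d/m$.

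Let $\bar a$ be the projection of $\hat a$ on the ball of radius $2R$. The variable $|\hat a|^2$ has mean at most $R^2$ and variance at most $R^4/m$. Moreover
\[
|\hat a-\bar a|^2=(|\hat a|-2R)_+^2\le(|\hat a|^2-R^2)_+ ,
\]
so $E|\hat a-\bar a|^4\le R^4/m$. Replacing $\hat a$ by $\bar a$ changes the network by at most $\sqrt2\Lambda|\hat a-\bar a|$, uniformly in $x$. The mean square of this quantity is at most $CR^2/\sqrt m$. \qed

\section{The Dependence on the Dimension and the Accuracy}

We prove Theorem \ref{thm3} in this section. One iteration costs $O(Nmqd)$ arithmetic operations and $O(N)$ evaluations of the data. It remains to bound $R$. Below, $G$ is a standard Gaussian vector, and $C_d$ may also depend on $d$.

\begin{thmbis}{thm3}\label{thm3p}
Suppose that Assumptions \ref{a1} and \ref{a2} hold, and let $\varepsilon\in(0,1)$. For a suitable $\rho$, the algorithm \eqref{sgd} achieves $\bar\cE_n\le\varepsilon$ with
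\[
N\le(D/\varepsilon)^{1/\beta},\qquad n\le N(D/\varepsilon)^2R^4,\qquad m\le d\,(D/\varepsilon)^2R^4,
\]
where $R$ is as follows.
\begin{enumerate}[\indent 1.]
\item With no further assumption, $R\le C_d(D/\varepsilon)^{d+4}$.
\item If for some $S\ge1$ and all $t$, $x$ and $s\in(0,1]$
\begin{equation}\label{heat}
|Ev(t,x+\sqrt sG)-v(t,x)|\le S\sqrt s,
\end{equation}
then $R\le(D/\varepsilon)^{DS^2/\varepsilon}$.
\item If each $v(t,\cdot)$ is the sum of its Taylor series at $x_0$, and for some $L\ge1$
\begin{equation}\label{entire}
|\nabla^kv(t,x_0)|\le M(L/M)^k\sqrt{k!}\qquad\text{for all }k\ge0,
\end{equation}
then $R\le(D/\varepsilon)^{CL^2}$.
\end{enumerate}
\end{thmbis}

\begin{rem}
Condition \eqref{heat} holds for superpositions $v(t,x)=\int\psi_\lambda(\xi_\lambda\cdot x)\,\mu(\rmd\lambda)$ of ridge functions, with $S=1+\int\mathrm{Lip}(\psi_\lambda)|\xi_\lambda|\,\mu(\rmd\lambda)$. This includes Barron functions. It also holds if $|\Delta v|\le2S$. When $K$, $M$ and $S$ are independent of the dimension, so are $N$ and $n$, and the width is linear in $d$. A bounded $M$ means that $\sigma$ is bounded in the Frobenius norm, as for the dimension-free constants of \cite{HL}. In case 3, $M$ may grow polynomially with $d$, and the cost is fully polynomial for bounded $K$ and $L$.
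\end{rem}

We need two representation lemmas. Both use standard properties of random ReLU features; compare \cite{Bach}.

\begin{lem}\label{l6}
Let $\psi:\bR^{d+1}\to\bR^q\times\bR^{q\times d}$ be smooth and supported in the ball of radius $2$. Then $\psi\circ\iota\in\mathcal W_R$ with $R=C_d\|\psi\|_{C^{d+4}}$.
\end{lem}

\begin{proof}
Put $B=\|\psi\|_{C^{d+4}}$, so that $|\hat\psi(\xi)|\le C_dB(1+|\xi|)^{-d-4}$. Fourier inversion in polar coordinates gives $\psi(\iota)=\int_{S^d}\psi_\vartheta(\vartheta\cdot\iota)\,\rmd\vartheta$ with real profiles satisfying $\|\psi_\vartheta\|_{C^2}\le C_dB$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For $|s|\le1$,
\[
\psi_\vartheta(s)=\int_{-2}^1(\chi\psi_\vartheta)''(c)\,(s-c)_+\,\rmd c .
\]
Write $\omega=\lambda(\vartheta,-c)$ with $\lambda>0$, so that $(\omega\cdot\tilde x)_+=\lambda(\vartheta\cdot\iota-c)_+$. In these coordinates $\nu$ has a density $p$ that is bounded below on $[1,2]\times S^d\times[-2,1]$. Take $A=(\chi\psi_\vartheta)''(c)/(\lambda p)$ on this set and $A=0$ elsewhere.
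\end{proof}

\begin{lem}\label{l7}
There is an absolute constant $C_0$ with the following property. If $B_k$ are symmetric $k$-tensors on $\bR^d$ with values in $\bR^q\times\bR^{q\times d}$, and $R=\sum_kC_0^{k+1}|B_k|$ is finite, then $x\mapsto\sum_k\langle B_k,z(x)^{\otimes k}\rangle$ belongs to $\mathcal W_R$.
\end{lem}

\begin{proof}
Extend $B_k$ by zero to $\bR^{d+1}$, and write $\omega=(\omega',\omega'')\in\bR^{d+1}\times\bR$. Let $\mathbf H_k$ be the Hermite tensors, normalized so that $B\mapsto\langle B,\mathbf H_k(\omega')\rangle$ is an isometry into $L^2$. For a unit vector $\iota$, the function $\langle\iota^{\otimes k},\mathbf H_k(\omega')\rangle$ is the $k$th normalized Hermite polynomial of $\omega'\cdot\iota$.

Let $\Phi(s)=E(s+\sqrt2\,G_1)_+$, and choose $j\in\{0,1\}$ so that $k+j$ is even. Gaussian integration by parts gives
\[
\int(\omega'')^j\,\langle B_k,\mathbf H_k(\omega')\rangle\,(\omega\cdot\tilde x)_+\,\rmd\nu=\frac{\Phi^{(k+j)}(0)}{\sqrt{k!}}\,\langle B_k,z(x)^{\otimes k}\rangle .
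\]
Now $\Phi(0)=\pi^{-1/2}$, and $\Phi''$ is the density of $N(0,2)$. Thus $|\Phi^{(2l+2)}(0)|=(2l-1)!!\,2^{-l}(4\pi)^{-1/2}$. Since $(2l+1)((2l-1)!!)^2\ge(2l)!$, it follows that $|\Phi^{(k+j)}(0)|\ge c^{k+1}\sqrt{k!}$ for an absolute $c>0$. By hypercontractivity \cite[Chapter 5]{Janson}, $\|\langle B_k,\mathbf H_k\rangle\|_{L^4}\le3^{k/2}|B_k|$; the vector-valued case follows from the scalar one by Minkowski's inequality. So the $k$th term has a representing function of $L^4$ norm at most $C_0^{k+1}|B_k|$. Sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3p}]
Let $\tau\in(0,1)$, and choose $\rho=CM\sqrt{\log(2M/\tau)}$ so that Lemma \ref{l3} gives $\mathbb P(|X_i-x_0|>\rho)\le\tau^2/M^2$ for every control. Suppose that for each $i$ some $\phi\in\mathcal W_R$ satisfies
\begin{equation}\label{unif}
\sup_x\big|\phi(x)-v(t_i,x_0+\rho z(x))\big|\le\tau .
\end{equation}
Since $x_0+\rho z(x)=x$ when $|x-x_0|\le\rho$, and $|v|\le M$, we get $\cA(R)\le10\tau^2$. With $\tau^2=\varepsilon/D$, Theorem \ref{thm2p} gives the stated $N$, $n$ and $m$. It remains to verify \eqref{unif}.

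In case 1, regard $z\mapsto v(t_i,x_0+\rho z)$ as a function on $\bR^{d+1}$ that ignores the last coordinate. It is $2\rho M$-Lipschitz. Mollify it at scale $\tau/(2\rho M)$, multiply by a fixed cutoff equal to $1$ on the unit ball, and apply Lemma \ref{l6}. This gives $R\le C_dM(2\rho M/\tau)^{d+4}$.

In case 3, apply Lemma \ref{l7} with $B_k=\rho^k\nabla^kv(t_i,x_0)/k!$. The representation is exact. Since $\sum_ks^k/\sqrt{k!}\le\sqrt2\,e^{s^2}$,
\begin{equation}\label{Rentire}
R\le CM\exp(C\rho^2L^2/M^2)\le CM(2M/\tau)^{CL^2}.
\end{equation}

In case 2, put $s=\tau^2/S^2$ and $v_s(x)=Ev(t_i,x+\sqrt sG)$. By \eqref{heat}, $|v_s-v(t_i,\cdot)|\le\tau$. Expand $v(t_i,x_0+\sqrt sG)=\sum_k\langle B_k,\mathbf H_k(G)\rangle$, where $\sum_k|B_k|^2\le M^2$. The Cameron--Martin formula and the generating function of the Hermite polynomials give
\[
v_s(x_0+\xi)=E\Big[v(t_i,x_0+\sqrt sG)\,e^{G\cdot\xi/\sqrt s-|\xi|^2/(2s)}\Big]=\sum_k\frac{\langle B_k,\xi^{\otimes k}\rangle}{\sqrt{k!\,s^k}} .
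\]
So $v_s$ satisfies \eqref{entire} with $L=MS/\tau$, and \eqref{Rentire} applies to it.
\end{proof}

\begin{rem}
In case 2, no method that returns a control from point evaluations of $g$ has a dimension-free bound polynomial in $1/\varepsilon$. Take $d\ge4$, $q=T=1$, $x_0=0$, $b=f=0$ and $\sigma=I/\sqrt d$. Let $\chi$ increase smoothly from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$, and put
\[
g(x)=d^{-8}\sum_{o\in\{\pm1\}^d}s_o\prod_{j=1}^d\chi(d^2o_jx_j)
\]
with independent random signs $s_o$. The terms live on different orthants. The derivatives of $g$ of order $l\le3$ have norm $O(d^{-8+5l/2})$, so $K$, $M$ and $S$ are absolute constants. With probability at least $\frac12$, $|g(X_T)|=d^{-8}$. A method that evaluates $g$ at most $2^{d-1}$ times leaves half of the signs undetermined, so its mean error is at least $d^{-16}/4$. Hence $\exp(c\,\varepsilon^{-1/16})$ evaluations are necessary for some $d$.
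\end{rem}

\section{Examples}

\subsection{Fully Nonlinear Equations}

Consider the scalar equation
\begin{equation}\label{fn}
\partial_t\mathsf u+F(t,x,\mathsf u,\nabla\mathsf u,\nabla^2\mathsf u)=0,\qquad\mathsf u(T,\cdot)=\mathsf g ,
\end{equation}
where $F=F(t,x,r,p,\Gamma)$. It includes Bellman and Isaacs equations with controlled diffusion whose Hamiltonians are smooth. A deep BSDE method for \eqref{fn} was proposed in \cite{BEJ}.

\begin{cor}\label{cor2}
Let $F_\Gamma\ge\lambda I$ with $\lambda>0$. On sets where $(r,p,\Gamma)$ is bounded, let $F$ and its first derivatives in $(x,r,p,\Gamma)$ be bounded, Lipschitz in these variables and $\frac12$-H\"older in $t$. Suppose that \eqref{fn} has a solution for which $u=(\mathsf u,\nabla\mathsf u)$ has the regularity in Assumption \ref{a1}. Then $u$ solves a system \eqref{pde} that satisfies Assumptions \ref{a1} and \ref{a2}. In particular, Theorems \ref{thm1p}--\ref{thm3p} apply on every horizon.
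\end{cor}

\begin{proof}
We use the classical reduction by differentiation. Let $q=1+d$ and $g=(\mathsf g,\nabla\mathsf g)$. Write the $Y$ argument as $(r,p)$, and let $\Gamma$ be the symmetric part of the lower $d\times d$ block of the $V$ argument. Set
\[
b=0,\qquad\sigma=(2F_\Gamma)^{1/2},\qquad f=\big(F-F_\Gamma:\Gamma,\ \ F_x+F_r\,p+\Gamma F_p\big).
\]
The first component of \eqref{pde} is then \eqref{fn}, and the others are its derivatives in $x$.

Project the $(Y,V)$ arguments of the coefficients on a ball containing the range of $v$. This leaves the solution unchanged. It makes the coefficients bounded, Lipschitz in $(x,Y,V)$ and $\frac12$-H\"older in $t$, because the matrix square root is Lipschitz on $\{a\ge2\lambda I\}$. Since $\nabla^2u$ is bounded, $H$ is Lipschitz in $(Y,V)$ as well, and it vanishes at $v$. Finally $|(V-\nabla u)\sigma|\ge\sqrt{2\lambda}\,|V-\nabla u|$, which gives Assumption \ref{a2}.
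\end{proof}

No convexity of $F$ and no bound on the ratio of the eigenvalues of $F_\Gamma$ is required. The paths are simulated with the diffusion matrix predicted by the current network. The error in the principal part is therefore a first-order error of the network, multiplied by a second derivative of the exact solution $u$.

\subsection{A Spurious Local Minimum of the Original Objective}

Take $d=q=T=1$, $x_0=0$, $\sigma=f=0$ and $g=\sin$. Let $b=b(y)$ be smooth with compact support, equal to $0$ on $[-1,1]$, and equal to $\pi/3+2(y-3)$ near $y=3$. In the usual formulation, $Y_t=\sin X_1-\int_t^1Z_s\,\rmd W_s$. Any square-integrable solution has $Y_t=E[\sin X_1|\mathcal F_t]\in[-1,1]$, so the unique solution is $X=Y=Z=0$. The decoupling field is $u(t,x)=\sin x$, and $H=b(y)\cos x$. Since $b(\sin x)=0$, Assumptions \ref{a1} and \ref{a2} hold, and Theorem \ref{thm2p} applies.

For this equation the scheme and the objective of \cite{HL} are
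\[
X_{i+1}=X_i+b(Y_i)h,\qquad Y_{i+1}=Y_i+Z_i\Delta W_i,\qquad\mathcal J=E|Y_N-\sin X_N|^2,
\]
with $Y_0=y$ and $Z_i$ a function of $(X_i,Y_i)$. The minimum of $\mathcal J$ is $0$. Put $\bar r=3-\sqrt3/2$.

\begin{prop}\label{prop}
There is $\kappa>0$, independent of $N$, such that for $|y-3|\le\kappa$ and all adapted $Z_i$ with $|Z_i|\le\kappa$,
\[
\mathcal J\ge\bar r^2+\tfrac14\Big(|y-3|^2+h\sum_iE|Z_i|^2\Big).
\]
Thus $(y,Z)=(3,0)$, where $\mathcal J=\bar r^2$, is a strict local minimum in the supremum norm for every $N$.
\end{prop}

\begin{proof}
Let $\mathsf m_i=Y_i-3$, which is a martingale. Put $\bar{\mathsf m}=h\sum_{i<N}\mathsf m_i$ and $\mathsf m^*=\max_i|\mathsf m_i|$. Taylor's formula for $b$ at $3$ and for $\sin$ at $\pi/3$ gives
\[
e=Y_N-\sin X_N=\bar r+(\mathsf m_N-\bar{\mathsf m})+\sqrt3\,\bar{\mathsf m}^2+O(\mathsf m^{*3}).
\]
The expansions of lower order give $|e-\bar r|\le C\mathsf m^*$ and $|e-\bar r-(\mathsf m_N-\bar{\mathsf m})|\le C\mathsf m^{*2}$. All the constants are uniform in $N$. Since $E[\mathsf m_N-\bar{\mathsf m}]=0$ and $2\sqrt3\,\bar r\ge1$,
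\[
\mathcal J\ge\bar r^2+E\bar{\mathsf m}^2+E(\mathsf m_N-\bar{\mathsf m})^2-CE\mathsf m^{*3}\ge\bar r^2+\tfrac12E\mathsf m_N^2-CE\mathsf m^{*3}.
\]
Next,
\[
E\mathsf m_N^4=\mathsf m_0^4+\sum_i\big(6hE[\mathsf m_i^2Z_i^2]+3h^2EZ_i^4\big)\le10\kappa^2E\mathsf m_N^2 .
\]
The Cauchy--Schwarz inequality and Doob's inequality give $E\mathsf m^{*3}\le C\kappa E\mathsf m_N^2$. Take $\kappa$ small and use $E\mathsf m_N^2=|y-3|^2+h\sum_iE|Z_i|^2$.
\end{proof}

Neither refining the mesh nor enlarging the networks removes this minimum. The example has a degenerate diffusion and strong coupling, so it does not contradict the estimates of \cite{HL}. Whether training with the untruncated gradient converges under their weak coupling conditions is not settled here.

\end{document}
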